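# Extending the flexible theory-independent test to all spin-induced multipole moments at next-to-leading order

Claude

*Autonomous unpublished manuscript*

## Abstract

A Kerr black hole has no freedom in its multipole moments once its mass and spin are given, so a measured departure in any moment would reveal a different kind of object. Sänger *et al.* recently implemented a search for such departures in the flexible theory-independent (FTI) framework. Their model contains three post-Newtonian (PN) orders of the quadrupole, only the leading order of the octupole, and no higher moment. Here, we derive the inspiral phase correction for every multipole order $l\ge2$ in closed form, complete through $(l+3/2)$PN order, for aligned spins and any mass ratio. This carries the octupole from 3.5PN to 4.5PN order and gives the hexadecapole through 5.5PN order. The next-to-leading terms for $l\geq3$ are, to our knowledge, new. We obtain them from the tidal field felt by one body when the binary is placed in a weak corotating gravitational wave. For $l=2$, the formula reproduces the known coefficients. At the mass ratio of GW241011, the new 4.5PN term adds 74% to the octupole's effect on the frequency evolution when the orbital velocity is $0.3c$. The new terms also remove the exact degeneracy between the octupoles of the two bodies.

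## I. Introduction

The mass and current multipole moments of a stationary, axisymmetric and reflection-symmetric body of mass $m$ and dimensionless spin $\chi$ can be written as

$$
\mathcal M_l+i\mathcal S_l=C_l\,m^{l+1}(i\chi)^l. \tag{1}
$$

A Kerr black hole has $C_l=1$ for every $l$ [2]. The coefficients $C_2=\kappa$, $C_3=\lambda$ and $C_4=\iota$ describe the spin-induced quadrupole, octupole and hexadecapole moments (SIQM, SIOM and SIHM). Deviations $\delta C_l=C_l-1$ alter the gravitational-wave (GW) phase of a binary, which provides a test of the nature of its components [3].

Sänger *et al.* [1] built such a test on the FTI method [4], with SIQM terms at 2PN, 3PN and 3.5PN order and one SIOM term at 3.5PN order. Das *et al.* [5] used the same SIOM term to constrain the octupole with GW241011. They identified the hexadecapole as the next target and called for calculations at 4PN order and beyond.

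These tests are limited by what is known about the radiation. The SIQM phase was derived in Refs. [6–8], and its part quadratic in spin has reached 4PN order [9]. The SIOM flux and modes are known at leading order [8, 10]. Ryan [11] found the leading effect of every multipole for a test mass. Siemonsen *et al.* [12] treated all orders in spin at leading PN order, with the moments fixed to their Kerr values. For generic bodies, the conservative dynamics is known at next-to-leading order (NLO) at cubic [13] and quartic [14] order in spin. We are not aware of the corresponding radiative results.

In this work, we supply the NLO phase for a deviation in any moment. We combine two established ideas. Radiative moments can be read off from the coupling to an external field [15], and a small finite-size action can be evaluated on the unperturbed solution [16]. Applying both to a corotating wave makes the problem stationary and allows all $l$ to be treated at once.

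Section II states the phase corrections, and Sec. III derives them. Section IV compares them with known results, and Sec. V discusses their consequences for the test.

## II. The extended FTI model

We consider an adiabatic, quasi-circular inspiral in general relativity with aligned spins, and use geometrized units. We write $M=m_1+m_2$, $X=m_1/M$, $Y=m_2/M$, $\eta=XY$, $d=X-Y$ and $\mu=\eta M$. The spins enter through

$$
\sigma_1=X\chi_1,\quad \sigma_2=Y\chi_2,\quad \sigma_0=\sigma_1+\sigma_2,\quad \sigma_*=Y\sigma_1+X\sigma_2,\quad \bar\sigma=4\sigma_0-\sigma_* .
$$

The orbital frequency is $\Omega$, and $v=(M\Omega)^{1/3}$. The correction to the stationary-phase approximation of the $(\ell,m)$ mode has the form

$$
\delta\psi_{\ell m}=\frac{3}{128\eta v^5}\,\frac m2\sum_k\delta\psi_k\,v^k,\qquad v=(2\pi fM/m)^{1/3}. \tag{2}
$$

FTI tapers the second frequency derivative of this correction [1, 4]. For the $(2,2)$ mode that derivative is $2\pi\,\delta T$, where $T=dt/df$ has the Newtonian value $T_0=5\pi M^2/(96\eta v^{11})$.

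### A. Generic multipoles

Let body 1 have a deviation $\delta C_l$, with all its other couplings held fixed. Our main result is

$$
\frac{\delta T}{T_0}=-\zeta\times\begin{cases}t_0+t_2v^2+t_3v^3+\mathcal O(v^4),& l\text{ even},\\ t_0+t_1v+t_2v^2+\mathcal O(v^3),& l\text{ odd},\end{cases} \tag{3}
$$

where $\zeta\propto\delta C_l\,\sigma_1^l v^N$ is given in Table I. Integrating twice in frequency gives

$$
\delta\psi_k\,v^k=-\frac{40\,\zeta\,t_iv^i}{(k-5)(k-8)},\qquad k=N+i. \tag{4}
$$

For $k=8$, the factor $1/(k-8)$ is replaced by $\log v$, and a constant is absorbed in the coalescence time. The coefficients are

$$
\begin{aligned}
t_0&=\tfrac13\left[(N-1)(N+2)+4n\right],\\
t_1&=-\tfrac13\,l(l+2)(2l+3)\,\sigma_2,\\
t_2&=t_0\tau_2+\tfrac1{18}(N-1)(N+2)(9+\eta)+\tfrac13(N+1)(N+4)\Lambda_2+\tfrac43\Theta\\
&\quad+\tfrac{155}{168}nd^2+d\left(\tfrac{G}{18}+\tfrac{J}{4032}\right),\\
t_3&=t_0\tau_3+\tfrac13\left[(N+2)(N+5)+4n\right]\Lambda_3+\tfrac19\left[4n-5(N-1)(N+2)\right]\bar\sigma+\tfrac{G}{12}(\sigma_2-\sigma_1),
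\end{aligned} \tag{5}
$$

with

$$
\begin{aligned}
\Lambda_2&=n(1-\eta/3)+A+B,\qquad \Lambda_3=\tfrac n3(2\sigma_0+\sigma_*)-2n\sigma_2,\\
\Theta&=\tfrac{n}{42}(61-36\eta)+n^2(1-\eta/3)+(n-2)A+(n+1)B+3D .
\end{aligned} \tag{6}
$$

The standard expansion $T=T_0(1+\tau_2v^2+\tau_3v^3+\dots)$ has [17]

$$
\tau_2=\tfrac{743}{336}+\tfrac{11}{4}\eta,\qquad \tau_3=-4\pi+\tfrac1{12}\left[(113-38Y)\sigma_1+(113-38X)\sigma_2\right].
$$

**Table I.** Coefficients of Eqs. (3)–(6). Here $p=(n-2)!!/(n-1)!!$ and $g=3(4-l)/[4l(l-2)]$, and $\delta_{l2}$, $\delta_{l3}$ are Kronecker symbols.

| | $l$ even | $l$ odd |
|---|---|---|
| $n$ | $l+1$ | $l$ |
| $N$ | $2l$ | $2l+1$ |
| $\zeta$ | $p\,\delta C_l\,\sigma_1^lv^N$ | $-2p\,\delta C_l\,\sigma_1^lv^N$ |
| $j$ | $\frac1{l-1}$ | $\frac{7l-16}{6l(l-2)}-\frac23$ |
| $\alpha$ | $-(l+1)-\frac1{p^2}+\frac{15l-14}{8(l-1)p}$ | $-(l+1)-\frac{l+1}{lp^2}+\frac{15l+7}{8lp}$ |
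| $c$ | $-\frac32-j$ | $\frac12-\frac2{l+1}$ |
| $A$ | $2+j-\frac{Y^2}2$ | $1-\eta-\frac{Y^2}2$ |
| $B$ | $(\alpha-1)Y+cX$ | $(\alpha+1)Y+cX$ |
| $D$ | $j+\frac{n\eta}2-\frac{Y^2}2+\frac{Y}{21}\delta_{l2}$ | $1+j+\frac{2gX}9+\frac{(3l-7)\eta}6-\frac{Y^2}2-\frac{4Y}{63}\delta_{l3}$ |
| $G$ | $-2\delta_{l2}$ | $\frac{3d}4+g+\frac17\delta_{l3}$ |
| $J$ | $-8\delta_{l2}$ | $2\delta_{l3}$ |

A deviation in body 2 follows by exchanging the labels, and the contributions add. A product $\delta C_l\,\delta C_{l'}$ cannot appear before $(l+l')$PN order. Equation (3) therefore gives the complete dependence on $\delta C_l$ through $(l+3/2)$PN order.

### B. SIOM

For $l=3$, we have $\Lambda_2=4-6Y+\tfrac32Y^2$ and $\Theta=(229-307Y+50Y^2)/14$. The phase coefficients are

$$
\begin{aligned}
\delta\psi_7^{\rm SIOM}&=-440\,\sigma_1^3\,\delta\lambda_1,\\
\delta\psi_8^{\rm SIOM}&=-600\,\sigma_1^3\sigma_2\,\delta\lambda_1\log v,\\
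\delta\psi_9^{\rm SIOM}&=\left(\frac{68435}{112}+\frac{38405}{24}X-35X^2\right)\sigma_1^3\,\delta\lambda_1 .
\end{aligned} \tag{7}
$$

The first line is the term used in Refs. [1, 5]. The second comes from the leading interaction of the octupole with the companion's spin. The third is the new NLO term.

### C. SIHM

For $l=4$, we have $\Lambda_2=(33-47Y+7Y^2)/6$ and $\Theta=(1229-1769Y+89Y^2)/42$, so that

$$
\begin{aligned}
\delta\psi_8^{\rm SIHM}&=-150\,\sigma_1^4\,\delta\iota_1\log v,\\
\delta\psi_{10}^{\rm SIHM}&=-\tfrac1{42}\left(3127+19936X-1456X^2\right)\sigma_1^4\,\delta\iota_1,\\
\delta\psi_{11}^{\rm SIHM}&=\left\{100\pi-\tfrac{25}{12}\left[(121+10Y)\sigma_1+(10X-79)\sigma_2\right]\right\}\sigma_1^4\,\delta\iota_1 .
\end{aligned} \tag{8}
$$

For $l\ge4$, tidal couplings quadratic in the curvature can contribute at the same order as $t_2$. We hold them fixed in the operator basis of Ref. [18], which is Eq. (9) below. This choice does not affect the SIQM or SIOM results.

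## III. Derivation of the phase corrections

### A. Reciprocity

Consider the geodesic, with arc length $s$, that leaves body 1 perpendicular to the orbital plane. Parallel transport along it a right-handed orthonormal frame $(u,e_1,e_2,e_3)$, where $u$ is the four-velocity of the body and $e_3$ is the tangent. Define

$$
\mathcal E(s)=R(u,e_3,u,e_3),\qquad \mathcal B(s)=-R(e_1,e_2,e_3,u).
$$

Derivatives with respect to $s$ are then covariant derivatives of the curvature along the spin axis. The multipole couplings of Levi and Steinhoff [18] become

$$
\delta S=\frac1{l!}\int d\tau\times\begin{cases}-\delta\mathcal M_l\,\mathcal E^{(l-2)}(0),&l\text{ even},\\ \phantom{-}\delta\mathcal S_l\,\mathcal B^{(l-2)}(0),&l\text{ odd}.\end{cases} \tag{9}
$$

We place the binary in a weak, regular vacuum wave of amplitude $\epsilon$ that rotates with the orbit and is oriented to exert no torque. The bodies are then at rest on the $x$ axis of the corotating frame. Let $L(\Omega,\epsilon)$ be the stationary value of the reduced two-body Lagrangian.

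The binding energy is $E=\Omega\,\partial_\Omega L-L$ at $\epsilon=0$. The derivative $\partial_\epsilon L$ is proportional to the multipole moment of the binary that emits the corresponding mode $h_{\ell m}$ [15]. Because $L$ is stationary, its first-order change $\delta L$ is Eq. (9) per unit time, evaluated with the regularized curvature on the solution with $\delta C_l=0$ [16]. Hence

$$
\delta E=\Omega\,\partial_\Omega\delta L-\delta L,\qquad \delta\log h_{\ell m}=\left.\frac{\partial_\epsilon\delta L}{\partial_\epsilon L}\right|_{\epsilon=0}. \tag{10}
$$

The $(2,2)$ and $(2,1)$ modes are probed by an electric and a magnetic wave, with corotating potentials

$$
V=\tfrac12\epsilon(x^2-y^2),\qquad \Psi=\beta xz. \tag{11}
$$

Dots denote inertial time derivatives, so $\dot V=2\Omega\epsilon xy$, $\ddot V=-4\Omega^2V$ and $\dot\Psi=\Omega\beta yz$. In Regge-Wheeler gauge [19], with $\mathbf a=\mathbf x\times\nabla\Psi$, the perturbation of flat spacetime is

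$$
\begin{aligned}
\delta g_{tt}&=2V+\tfrac{11}{21}|\mathbf x|^2\ddot V,\qquad \delta g_{ti}=\left(\tfrac43\dot V+\tfrac17|\mathbf x|^2\dddot V\right)x_i+a_i,\\
\delta g_{ij}&=\left(2V+\tfrac4{21}|\mathbf x|^2\ddot V\right)\delta_{ij}+\tfrac13\ddot Vx_ix_j ,
\end{aligned} \tag{12}
$$

up to higher time derivatives. The octupole waves are needed only at lowest order, where $\delta g_{tt}=2V$, $\delta g_{ti}=\dot Vx_i$ and $\delta g_{ij}=2V\delta_{ij}$. For the $(3,1)$ mode we take $V=\epsilon_3x(x^2+y^2-4z^2)$.

### B. The orbit in a corotating wave

A body at $x_A$, with companion mass $m_B$ at separation $r$, couples to the wave (12) through

$$
m_AV(x_A)\left[1+\left(\tfrac32-\tfrac{22}{21}\right)\Omega^2x_A^2-\frac{m_B}r\right]-m_A\beta\Omega x_A^3 .
$$

With the covariant spin condition, the leading spin-orbit terms of the motion and of the quadrupole moments [20] contribute

$$
m_A^2\chi_A\left\{\Omega\left[\tfrac12\Omega^2x_A^2-\frac{2m_B}r+\tfrac43V(x_A)\right]-\tfrac32\beta x_A\right\}.
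$$

We add these to the 1PN Lagrangian in harmonic coordinates [17] and set $x_1=Yr$ and $x_2=-Xr$. A displacement of the center of mass affects neither $r$ nor $\delta L$ at the required order, because both are translation invariant at leading order. In terms of $\hat r=rv^2/M$, $\hat\epsilon=\epsilon/\Omega^2$ and $\hat\beta=\beta M/(\Omega v^2)$,

$$
\begin{aligned}
\frac{L}{\mu v^2}={}&\frac{\hat r^2}2+\frac1{\hat r}+v^2\left[\frac{1-3\eta}8\hat r^4+\frac{3+\eta}2\hat r-\frac1{2\hat r^2}\right]+v^3\left[\frac{\sigma_*\hat r^2}2-\frac{2\sigma_0}{\hat r}\right]\\
&+\frac{\hat\epsilon}2\left\{\hat r^2+v^2\left[\tfrac{19}{42}(1-3\eta)\hat r^4-(1-2\eta)\hat r\right]+\tfrac43\sigma_*v^3\hat r^2\right\}+\hat\beta\left[d\,\hat r^3+\tfrac32(\sigma_2-\sigma_1)v\,\hat r\right].
\end{aligned} \tag{13}
$$

The stationary point, with the $\hat\beta$ term needed only at leading order, is

$$
\log\hat r=-\left(1-\frac\eta3\right)v^2-\frac{2\sigma_0+\sigma_*}3v^3-\frac{\hat\epsilon}3\left[1-\frac{46-19\eta}{42}v^2+\frac{\sigma_*}3v^3\right]-d\,\hat\beta . \tag{14}
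$$

Substituting it back yields the familiar amplitude of the $(2,2)$ mode,

$$
\partial_{\hat\epsilon}L=\frac{\mu v^2}2\left[1-\frac{107-55\eta}{42}v^2-\frac{4\sigma_0-2\sigma_*}3v^3\right]. \tag{15}
$$

### C. The tidal field of the companion

We expand the curvature at body 1 in the masses, treating the wave as a background and using dimensional regularization. Terms sourced by body 1 alone are scaleless and vanish. The remaining terms form three classes, each covariant with respect to the background:

1. *Direct terms* come from the curvature of the wave alone.
2. *Companion terms* are of order $m_2$, $m_2^2$ or $S\equiv m_2^2\chi_2$. They are computed with body 2 on the background geodesic tangent to its actual path.
3. *Mixed terms* are of order $m_1m_2$. They include the corrections to class 2 from the acceleration of body 2, since that acceleration equals $m_1/r^2$ on the orbit.

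Mixed terms begin at relative 1PN order, so we need only their leading part, in which the wave does not appear explicitly. That part is Galilean invariant. It is static for even $l$ and linear in the relative velocity for odd $l$. On a circular orbit, dimensional analysis forces it to be the leading companion term times $c\,m_1/r$, with a number $c$ that we fix in Sec. III E. Replacing a mass by a spin in these terms gives relative order $v^5$ for even $l$ and $v^3$ for odd $l$, which is beyond Eq. (3).

We compute the companion terms in the rest frame of body 2, where the geometry is a tidally perturbed Schwarzschild spacetime [19, 21]. In this subsection $m=m_2$, and $\beta$ is the magnetic amplitude in that frame.

Let $\phi=m/|\mathbf x|$, and let $R=|\mathbf x|(1+\phi/2)^2$ be the areal radius. The static Regge-Wheeler functions are

$$
\mathsf H=\frac{2VR(R-2m)}{|\mathbf x|^2},\qquad \mathsf K=\frac{2V(R^2-2m^2)}{|\mathbf x|^2},\qquad \mathsf h_0\propto R^2(R-2m).
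$$

The time-dependent function follows from the field equation $\partial_R[(1-2m/R)\mathsf H_1]=\dot{\mathsf H}+\dot{\mathsf K}$. With $U=\phi+V$, the metric through orders $m^2$, $m\epsilon$ and $m\beta$ is

$$
\begin{aligned}
g_{tt}&=-e^{-2U},\qquad g_{ti}=\tfrac43\left(1+\tfrac72\phi\right)\dot Vx_i+(1+\phi)a_i,\\
g_{ij}&=\left(e^{2U}-\tfrac12\phi^2\right)\delta_{ij}+4\phi V\left(\delta_{ij}-x_ix_j/|\mathbf x|^2\right).
\end{aligned} \tag{16}
$$

Body 1 is at $(b,0,0)$ and moves along $y$ with speed $w$ relative to the observers normal to the slices. We temporarily set $b=1$ and write $\varrho=\sqrt{1+s^2}$.

The geodesic stays in the surface $t=y=0$, which is fixed by the isometry $(t,y)\to(-t,-y)$. Write it as $x=1+\xi$, $z=s+\varsigma$, with tilt angle $\theta$. Subscripts on potentials denote partial derivatives at $(1,0,s)$. The equations $\theta'=U_x$, $\xi'=\theta$ and $\varsigma'=-U$ give

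$$
\theta=-\frac{ms}\varrho+\epsilon s,\qquad \xi=-m(\varrho-1)+\frac{\epsilon s^2}2,\qquad \varsigma=-m\operatorname{arsinh}s-\frac{\epsilon s}2 . \tag{17}
$$

Let $E_{ij}$ and $H_{ij}$ be the electric and magnetic curvatures of the normal observers, in orthonormal components. Boosting with $\Gamma^2=(1-w^2)^{-1}$ gives

$$
\mathcal E=\Gamma^2\left(E_{33}-w^2E_{11}-2wH_{13}\right),\qquad \mathcal B=-\Gamma^2\left(H_{33}-w^2H_{11}+2wE_{13}\right). \tag{18}
$$

For the companion terms, $E_{ij}$ is the covariant Hessian of the lapse divided by the lapse,

$$
E_{ij}=e^{-2U}\left(-U_{ij}+3U_iU_j-\delta_{ij}|\nabla U|^2\right). \tag{19}
$$

Displacing and rotating this tensor with Eq. (17), we find through second order in $U$ that

$$
\begin{aligned}
E_{33}&=-\left(U+\xi U_x+\varsigma U_z\right)''+U_z^2,\\
E_{13}&=-\left(U_x+\xi U_{xx}+\varsigma U_{xz}-\theta U_z-UU_x\right)'+U_xU_z .
\end{aligned} \tag{20}
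$$

The extrinsic curvature of the slices, $(\dot g_{ij}-2D_{(i}g_{j)t})/(2e^{-U})$, has orthonormal components

$$
K_{ij}=\left(\phi-\tfrac13\right)\dot V\delta_{ij}-\tfrac43\left(1+\tfrac52\phi\right)x_{(i}\dot V_{j)}-\partial_{(i}a_{j)}+\phi_{(i}a_{j)} . \tag{21}
$$

The Codazzi equation gives $H_{ij}=e^{-2\phi}\varepsilon_{kl(i}\partial_k\big(e^\phi K_{j)l}\big)$. Parallel transport changes the speed along the geodesic by $-\int K_{yz}\,ds$. Thus

$$
\begin{aligned}
H_{zz}&=\frac{14m\Omega\epsilon s}{3\varrho^3}+\frac{3m\beta s^3}{\varrho^5},\qquad H_{xz}=\tfrac23\Omega\epsilon+\tfrac32\beta+\mathcal O(m),\\
H_{33}&=H_{zz}+2\theta H_{xz},\qquad w(s)=w+\left(\tfrac23\Omega\epsilon+\tfrac14\beta\right)s^2 ,
\end{aligned} \tag{22}
$$

where $\Omega=w$ to the order needed. The spin of body 2 adds $S\,\partial_i\partial_j\partial_z|\mathbf x|^{-1}$ to $H_{ij}$.

We insert Eqs. (17), (20) and (22) into Eq. (18) and keep the terms containing $m$ or $S$. This gives $\mathcal E=-\mathcal U''$ and $\mathcal B=\mathcal W'$, with

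$$
\begin{aligned}
\mathcal U={}&\frac m\varrho+mw^2\left(\frac2\varrho-\varrho\right)-m\epsilon\varrho-\frac{2wS}{\varrho^3}+m^2\left[\frac{\varrho-1+s\operatorname{arsinh}s}{\varrho^3}-\iint\frac{s^2}{\varrho^6}\right],\\
\mathcal W={}&-\frac{2mw\Gamma^2}{\varrho^3}+2m^2w\left[\frac3{\varrho^5}-\frac1{\varrho^3}-\frac3{4\varrho^4}-\frac{3s\operatorname{arsinh}s}{\varrho^5}\right]-S\left(\frac1\varrho\right)''\\
&+mw\epsilon\left[-\frac{2\varrho}3-\frac7{3\varrho}+\frac4{3\varrho^3}\right]+m\beta\left[3\varrho+\frac3{2\varrho}-\frac1{2\varrho^3}\right].
\end{aligned} \tag{23}
$$

In $\mathcal W$, the term $-2wE_{13}$ supplies $-mw\epsilon(2\varrho+3/\varrho)$. The other $\epsilon$ terms and all $\beta$ terms come from $H_{33}$ and from the variation of $w(s)$.

Equation (9) selects the coefficient of $s^{n-1}$ in $\mathcal U$ or in $\mathcal W/l$. In units of $P=(-1)^{(n-1)/2}p$, the required Taylor coefficients are

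$$
\begin{gathered}
\varrho\to-\frac1{n-2},\qquad \frac1\varrho\to1,\qquad \frac1{\varrho^2}\to\frac1p,\qquad \frac1{\varrho^3}\to n,\\
\frac1{\varrho^4}\to\frac{n+1}{2p},\qquad \frac1{\varrho^5}\to\frac{n(n+2)}3,\qquad \iint\frac{s^2}{\varrho^6}\to\frac{n-3}{8(n-2)p},\\
\frac{s\operatorname{arsinh}s}{\varrho^3}\to\frac1p-\frac1{p^2},\qquad \frac{3s\operatorname{arsinh}s}{\varrho^5}\to\frac{3n+1}{2p}-\frac{n+1}{p^2}.
\end{gathered} \tag{24}
$$

The last two follow by differentiating $\operatorname{arsinh}s/\varrho$ and $\operatorname{arsinh}s/\varrho^3$, using

$$
\frac{\operatorname{arsinh}s}{\varrho}=\sum_{i\ge0}\frac{(-1)^i(2i)!!}{(2i+1)!!}\,s^{2i+1}.
$$

We restore $b$, rename the local magnetic amplitude $\beta_2$, and write $\dot\tau=d\tau/dt$. The companion terms for even and odd $l$ are then

$$
\begin{aligned}
\delta L&=\dot\tau\,\frac{m_2P\,\delta\mathcal M_l}{b^{l+1}}\left[1+(2+j)w^2+j\epsilon b^2+\frac{\alpha m_2}b-\frac{2n\Omega S}{m_2}\right],\\
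\delta L&=-\dot\tau\,\frac{2m_2P\,\delta\mathcal S_l}{b^{l+1}}\left[w\left(1+w^2+j\epsilon b^2+\frac{\alpha m_2}b\right)+\left(g+\tfrac14\right)\beta_2b^2-\frac{lS}{2m_2b}\right],
\end{aligned} \tag{25}
$$

with $j$, $\alpha$ and $g$ as in Table I.

### D. Transformation to the center-of-mass frame

At order $m_2$, the isotropic coordinates of Eq. (16) agree with harmonic coordinates. We can therefore relate the two frames through three invariants of the background.

The first is the proper distance between the bodies, $\int(1+V)\,dx$. Its equality in the two frames reads $b+\epsilon b^3/6=r+\epsilon(1-3\eta)r^3/6$.

The second is the magnetic curvature in the rest frame of body 2, $\tfrac32\beta_2$. In the center-of-mass frame, $H_{xz}=\tfrac23\Omega\epsilon x_2+\tfrac32\beta$. The boost adds $\Omega x_2(E_{xx}-E_{zz})=-\Omega\epsilon x_2$.

The third is the rapidity of body 1 relative to the parallel-transported velocity of body 2. In either frame it is the difference of the local rapidities plus $\int K_{xy}\,dx$. Here $K_{xy}=-\tfrac43\Omega\epsilon x^2+\tfrac12\beta x$, with the coordinates and magnetic amplitude of that frame. The local speeds in the center-of-mass frame are $\Omega x_A(1+2V)-\beta x_A^2$. The field of body 2 further multiplies $w$ by $1+2m_2/r$.

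Together with the 1PN redshift, these relations give

$$
\begin{aligned}
b&=r\left(1-\tfrac12\eta\epsilon r^2\right),\qquad \beta_2=\beta+\tfrac29X\Omega\epsilon r,\\
w&=\Omega r\left[1-\eta\Omega^2r^2+\frac{2m_2}r+\left(1-\tfrac53\eta\right)\epsilon r^2\right]+\tfrac14(3d\beta-\beta_2)r^2,\\
\dot\tau&=1-\tfrac12Y^2(\Omega^2+\epsilon)r^2-\frac{m_2}r .
\end{aligned} \tag{26}
$$

Substituting into Eq. (25) and adding the mixed term yields

$$
\frac{\delta L}{\mu v^2\zeta}=\hat r^{-n}+v^2\left[(A+\hat\epsilon D)\,\hat r^{2-n}+B\,\hat r^{-n-1}\right]+\hat\beta G-\begin{cases}2n\sigma_2v^3\hat r^{-n},&l\text{ even},\\ \tfrac l2\sigma_2v\,\hat r^{-n-2},&l\text{ odd}.\end{cases} \tag{27}
$$

The coefficients are those of Table I, except that $c$ and the terms with Kronecker symbols remain to be found.

### E. Mixed and direct terms

The number $c$ does not depend on the masses, so we can fix it in the limit $m_2\to0$ without a wave. Body 2 then follows a circular geodesic of a Schwarzschild spacetime with a static perturbation. With $k=\partial_t+\Omega\partial_\varphi$, we have $\delta L=\tfrac12m_2u^t\,\delta g_{\mu\nu}k^\mu k^\nu$, where $u^t=(1-3v^2)^{-1/2}$ and $R=M/v^2$.

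The decaying even-parity solution is the associated Legendre function $\mathsf H\propto Q_l^2(R/M-1)$, with $\mathsf K=\mathsf H$ at leading order. The odd-parity solution obeys $R^2(R-2M)\mathsf h_0''=[l(l+1)R-4M]\mathsf h_0$ [19]. On the equator, through first order in $M/R$,

$$
\mathsf H=\frac{2P\,\delta\mathcal M_l}{R^{l+1}}\left[1+\frac{(l+1)M}R\right],\qquad \delta g_{t\varphi}=-\frac{2P\,\delta\mathcal S_l}{R^l}\left[1+\left(l-\frac2{l+1}\right)\frac MR\right]. \tag{28}
$$

For even $l$ we use $\delta g_{\mu\nu}k^\mu k^\nu=(1-2v^2)\mathsf H+v^2\mathsf K$. The coefficient of $v^2$ in $\delta L/(\mu v^2\zeta)$ is then $l+\tfrac32$ for even $l$ and $l+\tfrac32-\tfrac2{l+1}$ for odd $l$. Equations (14) and (27) give $n+A+c$ at $Y=0$. Equating the two fixes the values of $c$ in Table I.

For the direct terms we need the linearized curvature of the waves at $y=0$. It follows from Eq. (12) and its octupole counterpart. The $\beta$ part of $H_{ij}$ is most easily found by duality, as $-\tfrac32E_{ij}$ with $V$ replaced by $\Psi$. To the order needed,

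$$
\begin{aligned}
E_{xx}&=-\epsilon, & H_{xx}&=-\tfrac43\epsilon\Omega z,\\
E_{zz}&=\tfrac8{21}\epsilon\Omega^2x^2+\beta\Omega x+8\epsilon_3x, & H_{xz}&=\tfrac23\epsilon\Omega x+\tfrac32\beta,\\
E_{xz}&=-\tfrac47\epsilon\Omega^2xz-\tfrac12\beta\Omega z+8\epsilon_3z, & H_{zz}&=\tfrac4{21}\epsilon\Omega^3x^2z+\tfrac17\beta\Omega^2xz-4\epsilon_3\Omega xz .
\end{aligned} \tag{29}
$$

Equation (18) with $x=x_1$ and $w=\Omega x_1$ gives

$$
\begin{aligned}
\mathcal E(0)&=\tfrac1{21}\epsilon\Omega^2x_1^2-2\beta\Omega x_1+8\epsilon_3x_1,\\
\mathcal B'(0)&=-\tfrac8{21}\epsilon\Omega^3x_1^2+\tfrac67\beta\Omega^2x_1-12\epsilon_3\Omega x_1 .
\end{aligned} \tag{30}
$$

Inserted into Eq. (9), the $\epsilon$ and $\beta$ terms supply the remaining entries of $D$ and $G$. The $\epsilon_3$ terms, divided by $\partial L/\partial\epsilon_3=-\mu r^3d$, contribute $\zeta J/d$ to $\delta\log h_{31}$.

For $l\geq4$, two further derivatives of the wave replace a factor $r^{-2}$ by $\Omega^2$. The direct terms are then smaller by at least $v^2$ and can be dropped. At this order the $(3,3)$ wave has no direct term.

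### F. Energy, flux and phase

Without a wave, Eqs. (14) and (27) give $\delta L=\mu v^2\zeta\sum_i\Lambda_iv^i$. Here $\Lambda_0=1$, while $\Lambda_1=-l\sigma_2/2$ for odd $l$ and vanishes for even $l$. The coefficients $\Lambda_2$ and $\Lambda_3$ are those of Eq. (6). Below, the terms of relative order $v^3$ are kept only for even $l$.

We differentiate Eq. (27) with respect to $\hat\epsilon$, including the dependence through Eq. (14), and divide by Eq. (15). The result is

$$
\delta\log h_{22}=\tfrac23\zeta\left[n+(n+2)\Lambda_1v+\Theta v^2+n\left(\Lambda_3+\tfrac13\bar\sigma\right)v^3\right]. \tag{31}
$$

The leading couplings to the other three waves scale as $\hat r^3$. The same step therefore gives $\delta\log h_{33}=n\zeta$, $\delta\log h_{21}=(n+G/d)\zeta$ and $\delta\log h_{31}=(n+J/d)\zeta$.

Relative to the Newtonian flux, these modes carry the weights [17, 20]

$$
\tfrac{1215}{896}d^2v^2,\qquad \tfrac1{36}\left[d+\tfrac32(\sigma_2-\sigma_1)v\right]^2v^2,\qquad \tfrac1{8064}d^2v^2,
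$$

respectively. Their nonspinning parts add up to $\tfrac{155}{112}d^2v^2$.

The remaining modes have weights of order $v^4$ or smaller and fractional changes of order $\zeta$. The only exception is a change of order $\zeta/v^2$ in current-type modes with $\ell>l$ for odd $l$, whose weights are at most of order $v^6$. All of these can be neglected.

The tail multiplies the flux $\mathcal F$ by $1+4\pi v^3$ and drops out of its fractional change. The spin cross term of the $(2,1)$ mode scales as $\hat r^4$, like the Newtonian flux, so it contributes only through $G$. We obtain

$$
\delta\log\mathcal F=2\,\delta\log h_{22}+\zeta v^2\left[\tfrac{155}{168}nd^2+d\left(\tfrac G{18}+\tfrac J{4032}\right)\right]+\tfrac1{12}\zeta G(\sigma_2-\sigma_1)v^3 . \tag{32}
$$

By Eq. (10), a term proportional to $v^{k+2}$ in $L$ contributes $(k-1)/3$ times itself to $E$. With $E'=dE/d(v^2)$, this gives

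$$
\delta\log E'=-\frac\zeta3\,\frac{\sum_i(N+i-1)(N+i+2)\Lambda_iv^i}{1-\tfrac16(9+\eta)v^2+\tfrac53\bar\sigma v^3}. \tag{33}
$$

Energy balance implies $\delta T=T\,(\delta\log E'-\delta\log\mathcal F)$. Expanding this with Eqs. (31)–(33) gives Eqs. (3) and (5), which completes the derivation.

## IV. Comparison with known results

### A. SIQM

No SIQM result was used as input. Setting $l=2$ gives

$$
\begin{aligned}
\delta\psi_4&=-50\,\sigma_1^2\,\delta\kappa_1,\\
\delta\psi_6&=\left(\tfrac{47035}{84}+\tfrac{2935}6X-120X^2\right)\sigma_1^2\,\delta\kappa_1,\\
\delta\psi_7&=10\left[\left(X+\tfrac{308}3\right)\sigma_1+\left(Y-\tfrac{89}3\right)\sigma_2-40\pi\right]\sigma_1^2\,\delta\kappa_1 ,
\end{aligned} \tag{34}
$$

in agreement with Refs. [6–9] for all mass ratios.

There are two differences from the 3.5PN expression printed in Ref. [1]. That expression omits the known tail term proportional to $\pi$ [9], which is quadratic in spin. In addition, its coefficient of $\chi_s^2\chi_a\,\delta\kappa_s$ should read $d\,(3110-10310\eta/3)$.

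### B. Higher moments

For $X\to1$, the leading coefficient $t_0$ reproduces Ryan's result for every $l$ [11]. The first line of Eq. (7) agrees with Ref. [8], and both values of $J$ agree with the source moments listed in Ref. [10].

For $X\to0$, the exact Schwarzschild tidal tensor on a circular geodesic gives $\delta L\propto v^9(1-2v^2)/\sqrt{1-3v^2}$ for $l=3$. This confirms that $\Lambda_2=-1/2$ in this limit.

### C. Spin-orbit terms

The SIQM comparison does not test the terms $m\dot V$ in Eq. (16) or the corrections to $w$ in Eq. (26), which matter only for odd $l$. We can test them on the spin of body 1, for which $\delta L/(m_1^2\chi_1)$ is the vorticity $\varpi$ of the corotating Killing field. For the $(2,2)$ wave, the same metrics and matching give

$$
\begin{aligned}
\varpi={}&\Omega\left[(1-\Omega^2x_1^2)^{-1/2}+\left(\tfrac43+\tfrac{10}7\Omega^2x_1^2\right)V(x_1)\right]+m_2\beta_2\\
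&-\frac{2m_2w}{b^2}\left[1-\frac{\epsilon b^2}2-\frac{9m_2}{4b}+\frac{m_1}{2b}-\frac{Y^2}2(\Omega^2+\epsilon)r^2\right].
\end{aligned} \tag{35}
$$

In this case the center-of-mass displacement $-\tfrac{25}{42}\eta d\,v^2\hat\epsilon\,r$ must be kept in $x_1$. The Newtonian-normalized $(2,2)$ amplitude then contains the term

$$
\tfrac1{63}\,\sigma_1v^5\left(-160+45Y+244Y^2-132Y^3\right),
$$

which is the known NLO spin-orbit term [10].

## V. Consequences for the test

The quantity that FTI tapers changes, for the SIOM, by the factor

$$
\frac{\delta T}{\delta T|_{3.5\rm PN}}=1-\frac{45}{22}\sigma_2v+\frac{v^2}{22}\left(\frac{13687}{224}+\frac{7681}{48}X-\frac72X^2\right). \tag{36}
$$

The last term is positive for every mass ratio. For the primary of GW241011, with $X\simeq0.76$ [5], it equals $8.2v^2$. It reaches $0.74$ at $v=0.3$ and exceeds the leading term above $v\simeq0.35$. The analogous SIQM term, $8.6v^2$, is already part of the model of Ref. [1].

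The correction vanishes at $\delta\lambda=0$, so the existing analyses remain valid null tests. However, a quantitative bound on $\delta\lambda$ rests on a response function whose first correction is of order unity in the late inspiral. The size of this correction also shows that the series converges slowly there.

At 3.5PN order, the phase depends only on the sum $\sigma_1^3\delta\lambda_1+\sigma_2^3\delta\lambda_2$. The Fisher matrix of the two octupoles is therefore singular at any signal-to-noise ratio. With the new terms, the coefficients $t_1$ of the two bodies differ by $45(\sigma_1-\sigma_2)$, and the coefficients $t_2$ differ by $7513d/48$. At fixed masses and nonzero spins, the two octupoles thus produce linearly independent phase corrections unless $m_1=m_2$ and $\chi_1=\chi_2$.

## VI. Conclusion

We derived the phase correction caused by a deviation in any spin-induced multipole moment through $(l+3/2)$PN order, for aligned spins and arbitrary masses. Each moment now has three nonvanishing orders, as only the quadrupole did in Ref. [1]. The SIOM test extends to 4.5PN order, and a SIHM test is available through 5.5PN order. The corrections can be inserted into the FTI tapering integral without changing the method.

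Our results are analytical. We have not reanalyzed GW data or repeated the forecasts of Ref. [1], so we claim no new observational bound. The formulas are complete, to the stated orders, for tests that vary one multipole order at a time. Varying the SIQM and SIOM together at 4.5PN order would also require the SIQM terms beyond 3.5PN order, which we have not derived here.
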